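\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}^\alpha}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\Haus}{\mathscr{H}^1}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dev}{Dev}

\title{Quantitative stability for the mailing problem}
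\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove quantitative stability estimates for the mailing problem in $\R^d$, for every exponent $\alpha\in(0,1)$. For $\alpha>1-1/d$ we determine, up to dimensional constants, the modulus of continuity of the optimal cost with respect to the coupling. For every $\alpha$ we bound the variation of the cost from above and from below in terms of the data, and we show that optimal plans for a perturbed coupling are close to almost optimal plans for the original one. This yields a necessary and sufficient condition for the conclusion of the stability theorem of Colombo, De Rosa and Marchese. As an application, we express this condition through the marginals alone when sources and targets stay apart.
\end{abstract}

\maketitle

\section{Introduction}

In branched transportation, moving a mass $m$ along a path of length $\ell$ costs $m^\alpha\ell$, with $\alpha\in(0,1)$, so that particles gain by sharing their routes. The model goes back to Gilbert \cite{Gilbert}. It was extended to general measures by Xia \cite{Xia} and by Maddalena, Morel and Solimini \cite{MSM}; the standard reference is \cite{BCM}. In the \emph{irrigation problem} only the initial and final distributions of mass are prescribed. In the \emph{mailing problem} every particle has its own destination. This paper is about how much the solutions of the mailing problem can change when these data are perturbed.

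Let $d\ge2$ and let $X$ be the closed unit ball of $\R^d$; other radii are recovered by scaling. A \emph{traffic plan} is a probability measure $\PPP$ on the space $\Lip$ of $1$-Lipschitz curves $\gamma:[0,\infty)\to X$, concentrated on curves which are constant after a finite time $T(\gamma)$. We write $\PPP\in\TP(\pi)$ if $(\gamma(0),\gamma(\infty))$ has law $\pi\in\PP(X\times X)$ under $\PPP$, and we call $\pi$ the \emph{coupling} of $\PPP$. The multiplicity $|z|_\PPP$ is the measure of the set of curves through $z$, and
$$
\E(\PPP):=\int_{\Lip}\int_0^\infty|\gamma(s)|_\PPP^{\alpha-1}|\dot\gamma(s)|\,ds\,d\PPP(\gamma),\qquad \E(\pi):=\inf_{\PPP\in\TP(\pi)}\E(\PPP).
$$
We call $\E(\pi)$ the \emph{cost} of $\pi$ and denote the set of minimizers by $\OTP(\pi)$. A sequence of plans $\PPP_n$ is \emph{tight} if $\sup_n\int T\,d\PPP_n<\infty$.

Colombo, De Rosa and Marchese \cite[Theorem 1.1]{CDRM} proved the following. If $\alpha>1-\frac1d$, $\pi_n\weak\pi$, and $\PPP_n\in\OTP(\pi_n)$ is a tight sequence with $\PPP_n\weak\PPP$, then
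\begin{equation}\label{e:stab}
\PPP\in\OTP(\pi)\qquad\text{and}\qquad\E(\PPP_n)\to\E(\PPP).
\end{equation}
For the irrigation problem, limits of optimizers with bounded energies and mutually singular limit marginals are optimal for every $\alpha$. This was shown in \cite{CDRM2} in the Eulerian setting and in \cite{CDRMPP} for traffic plans, after the partial result \cite{CDRM1}. These theorems give no rate, and below the critical exponent they do not address the convergence of the energies. The closest quantitative result is due to Morel and Santambrogio \cite{MS}: for $\alpha>1-\frac1d$, the irrigation cost between two probability measures is bounded by a constant times their Wasserstein distance to the power $1-d(1-\alpha)$.

To state our results we need some notation. The distance between two couplings is
$$
W(\pi,\pi'):=\min\Ex\big[|x-x'|+|y-y'|\big],
$$
over all random pairs $(x,y)$, $(x',y')$ with laws $\pi$, $\pi'$. It metrizes weak$^*$ convergence. For traffic plans we identify curves with their images and set
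$$
\mathbf d(\PPP,\PPP'):=\inf\Ex\big[\Haus(\gamma\triangle\gamma')+|\gamma(0)-\gamma'(0)|+|\gamma(\infty)-\gamma'(\infty)|\big],
$$
over all random curves $\gamma,\gamma'$ with laws $\PPP,\PPP'$. The quantity
$$
\Dev(\PPP',\pi):=\inf_{\PPP\in\TP(\pi)}\big\{\mathbf d(\PPP,\PPP')+\E(\PPP)-\E(\pi)\big\}
$$
is small exactly when $\PPP'$ is close to an almost optimal plan for $\pi$.

A \emph{network} is a finite, possibly empty, family $\Sigma$ of compact connected subsets of $X$ with finite total length $|\Sigma|:=\sum_{\Gamma\in\Sigma}\Haus(\Gamma)$. We define
\begin{gather*}
\rho_\Sigma(x,y):=\min\Big\{|x-y|,\ \min_{\Gamma\in\Sigma}\big(\dist(x,\Gamma)+\dist(y,\Gamma)\big)\Big\},\\
K_\pi(t):=\inf_\Sigma\Big\{t|\Sigma|+\int\rho_\Sigma\,d\pi\Big\},\qquad
\omega_\pi(\tau):=\int_0^\tau K_\pi(t)\,t^{\alpha-2}\,dt .
\end{gather*}
The function $K_\pi$ does not depend on $\alpha$. It is a version for couplings of the average-distance functional of \cite{BOS}. We will see that $\omega_\pi$ is finite if and only if $\pi$ has finite cost (Corollary \ref{c:cost}). Our main result is the following. Throughout the paper, $C_d$ and $c_d$ are positive constants depending only on $d$, while $C$ may also depend on $\alpha$.

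\begin{theorem}\label{t:main}
For every $\alpha\in(0,1)$ there is $\eta=\eta(d,\alpha)\in(0,1)$ such that, setting
$$
\omega^*_\pi(\tau):=\int_0^\infty\min\{1,(\tau/t)^\eta\}\,K_\pi(t)\,t^{\alpha-2}\,dt,
$$
the following holds. Let $\pi,\pi'\in\PP(X\times X)$ have finite cost, let $W:=W(\pi,\pi')$, $\PPP'\in\OTP(\pi')$ and $0<\tau\le1$. Then
\begin{gather}
|\E(\pi')-\E(\pi)|+\alpha\Dev(\PPP',\pi)\le C_d\big(\omega_\pi(\tau)+\omega_{\pi'}(\tau)+\tau^{\alpha-1}W\big),\label{e:main1}\\
\E(\pi')-\E(\pi)\ge\frac{\alpha(1-\alpha)}{7}\,\omega_{\pi'}(\tau)-C\big(\omega^*_\pi(\tau)+\tau^{\alpha-1}W\big).\label{e:main2}
\end{gather}
If moreover $W\le\tau$, then
\begin{equation}\label{e:main3}
\Dev(\PPP',\pi)+\bigg|\int_{\{|z|_{\PPP'}>\tau\}}|z|_{\PPP'}^\alpha\,d\Haus-\E(\pi)\bigg|\le C\Big(\omega^*_\pi(\tau)+\big(1+\E(\pi')\big)\tau^{\alpha\eta}\Big).
\end{equation}
\end{theorem}

By dominated convergence, $\omega_\pi(\tau)\le\omega_\pi^*(\tau)\to0$ as $\tau\to0$. So \eqref{e:main1} and \eqref{e:main2} say that the variation of the cost is comparable to $\omega_{\pi'}(\tau)$, up to errors which involve only $\pi$ and $W$. Estimate \eqref{e:main3} uses nothing about $\pi'$ except $W$ and a bound on its cost. It gives a rate of stability for optimal plans for every $\alpha$, and it shows that any excess of energy is carried by the branches of multiplicity at most $W$.

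Above the critical exponent we obtain the exact modulus of continuity.

\begin{corollary}\label{c:holder}
Let $\alpha\in(1-\frac1d,1)$, $\beta:=1-d(1-\alpha)$ and $0<\delta\le1$. Then
$$
c_d\,\frac{\delta^\beta}{\beta}\le\sup_{W(\pi,\pi')\le\delta}|\E(\pi')-\E(\pi)|\le C_d\,\frac{\delta^\beta}{\beta}.
$$
The lower bound holds even if $\pi$ and $\pi'$ are required to have the same marginals. Moreover $\Dev(\PPP',\pi)\le C_d\,\delta^\beta/\beta$ whenever $W(\pi,\pi')\le\delta$ and $\PPP'\in\OTP(\pi')$.
\end{corollary}

In the whole range of exponents we find exactly when \eqref{e:stab} holds.

\begin{corollary}\label{c:iff}
Let $\alpha\in(0,1)$, let $\pi_n\weak\pi$ with $\E(\pi)<\infty$, and set
$$
\Lambda:=\lim_{\tau\to0}\limsup_{n\to\infty}\omega_{\pi_n}(\tau)\in[0,\infty].
$$
Then $\liminf_n\E(\pi_n)\ge\E(\pi)$ and
\begin{equation}\label{e:gap}
\frac{\alpha(1-\alpha)}7\,\Lambda\le\limsup_{n\to\infty}\E(\pi_n)-\E(\pi)\le C_d\,\Lambda .
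\end{equation}
If $\PPP_n\in\OTP(\pi_n)$ is tight and $\PPP_n\weak\PPP$, then \eqref{e:stab} holds if and only if $\Lambda=0$.
\end{corollary}

For $\alpha>1-\frac1d$ the condition $\Lambda=0$ always holds, and we recover the theorem of \cite{CDRM}. For $\alpha\le1-\frac1d$ it can fail. In Theorem \ref{t:marg} we rewrite it in terms of the masses that the marginals give to small balls, assuming that no particle has its destination too close to its origin.

\begin{remark}
We do not determine the best value of $\eta$, and we do not claim that the rate in \eqref{e:main3} is optimal. On the other hand, the use of almost optimal plans in the definition of $\Dev$ cannot be avoided: the distance from $\PPP'$ to $\OTP(\pi)$ is not controlled by any modulus of $W$ alone (Remark \ref{r:jump}).
\end{remark}

\begin{remark}
Several ingredients of the proof are borrowed. Rerouting a coupling through a nearby one by cheap connections is the strategy of \cite{CDRM}. Writing a concave cost as a superposition of the costs $\min\{\theta,t\}$, and routing along short networks with bounded detours, are standard in network design \cite{GE,SCRS}. Our detours come from a theorem of Azzam and Schul \cite{AS}, due to Jones \cite{Jones} in the plane. The function $K_\pi$ plays the role of the $K$-functional of real interpolation \cite{BL}, and the last step is a hole-filling argument of the usual kind. The main new steps are Lemma \ref{l:skeleton} and Propositions \ref{p:conn} and \ref{p:key}.
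\end{remark}

\section{Notation and preliminaries}

\subsection{Curves and traffic plans}
An \emph{arc} is an injective or constant curve of finite length, parametrized by arc-length. Every curve of finite length contains an arc with the same endpoints. A compact connected set $\Gamma$ satisfies $\diam\Gamma\le\Haus(\Gamma)$.

We use the following known facts.
\begin{enumerate}
\item[(a)] If $\E(\pi)<\infty$, then $\OTP(\pi)\neq\emptyset$ and, up to reparametrization, its elements are concentrated on arcs \cite[Chapter 3 and Proposition 4.9]{BCM}.
\item[(b)] If $\E(\PPP)<\infty$, then $S:=\{z:|z|_\PPP>0\}$ is countably $1$-rectifiable and $\Haus(\gamma\setminus S)=0$ for $\PPP$-a.e.\ $\gamma$; see \cite[Theorem 4.10]{BCM} and \cite[Section 2]{Pegon}.
\item[(c)] If $\PPP_n\in\TP(\pi_n)$ is tight, $\PPP_n\weak\PPP$ and $\pi_n\weak\pi$, then $\PPP\in\TP(\pi)$ and $\E(\PPP)\le\liminf_n\E(\PPP_n)$ \cite[Chapter 3]{BCM}.
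\end{enumerate}

We regard traffic plans as laws of random curves on a complete probability space, which we enlarge by the gluing lemma when necessary. We will choose nearest points, and arcs in given compact sets with given endpoints and bounds on their length. These are choices of points in non-empty sections of Borel sets, and we make them measurably by the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}.

\subsection{Random sets and their $\alpha$-mass}
By a \emph{random set} we mean a jointly measurable random subset $Z$ of $X$ for which there is a deterministic Borel set $S$, $\sigma$-finite for $\Haus$, with $\Haus(Z\setminus S)=0$ a.s. We set
$$
\theta_Z(z):=\Prob(z\in Z),\qquad \MM(Z):=\int_S\theta_Z^\alpha\,d\Haus .
$$
By Fubini's theorem, $\Ex\int_Zf\,d\Haus=\int_Sf\theta_Z\,d\Haus$ for Borel $f\geq 0$. Hence $\MM(Z)$ does not depend on $S$, and if a random arc is a random set, its $\alpha$-mass equals the energy of its law. This applies to optimal plans of finite energy, by (a) and (b).

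\begin{lemma}\label{l:mass}
The functional $\MM$ is monotone and countably subadditive, and $\Ex\Haus(Z)\le\MM(Z)$. Moreover:
\begin{enumerate}
\item if $Z$ is contained in a deterministic Borel set $N$, then for every $t>0$
$$\MM(Z)\le t^{\alpha-1}\big(t\Haus(N)+\Ex\Haus(Z)\big);$$
\item if $Z\subset Z'$, then $\MM(Z)+\alpha\,\Ex\Haus(Z'\setminus Z)\le\MM(Z')$;
\item if $Z$ contains a random curve whose endpoints have joint law $\pi$, then $\E(\pi)\le\MM(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence holds because $\theta^\alpha$ is increasing, subadditive, and at least $\theta$ on $[0,1]$. Item (1) follows from $\theta^\alpha\le t^\alpha+t^{\alpha-1}\theta$, and (2) from $a^\alpha+\alpha(b-a)\le b^\alpha$ for $0\le a\le b\le1$. For (3), extract an arc from the curve.
\end{proof}

The next lemma turns a cheap modification of a plan into a bound on $\Dev$.

\begin{lemma}\label{l:dev}
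Let $\gamma'$ be a random arc from $x'$ to $y'$, whose law $\PPP'$ has finite energy. Let $(x,y)$ have law $\pi$, and set $w:=|x-x'|+|y-y'|$. Let $A$ be a Borel set and $V$ a random set with $\MM(V)<\infty$, such that $(\gamma'\cap A)\cup V$ contains a random curve from $x$ to $y$. Then $D:=\MM(\gamma'\cap A)+\MM(V)-\E(\pi)\ge0$ and
$$
\Dev(\PPP',\pi)\le\frac2\alpha D+\MM(V)+\Ex\Haus(\gamma'\setminus A)+\Ex w .
$$
\end{lemma}

\begin{proof}
Let $\gamma\subset(\gamma'\cap A)\cup V$ be a random arc from $x$ to $y$. Then $0\le\MM(\gamma)-\E(\pi)\le D$ and $\Ex\Haus(\gamma\setminus\gamma')\le\MM(V)$. Since $\MM(\gamma'\cap A\cap\gamma)\ge\MM(\gamma)-\MM(V)\ge\E(\pi)-\MM(V)$, Lemma \ref{l:mass}(2) gives
$$
\alpha\,\Ex\Haus\big((\gamma'\cap A)\setminus\gamma\big)\le\MM(\gamma'\cap A)-\MM(\gamma'\cap A\cap\gamma)\le D .
$$
It remains to use the law of $\gamma$ in the definition of $\Dev$.
\end{proof}

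\section{Networks and connections between couplings}

\subsection{Shortcuts}
We rely on the following result.

\begin{theorem}[{\cite[Theorem 1.1]{AS}}]\label{t:AS}
Every connected set $\Gamma\subset\R^d$ is contained in a connected set $\tilde\Gamma$ with $\Haus(\tilde\Gamma)\le C_d\Haus(\Gamma)$, in which any two points $p,q$ are joined by a path of length at most $C_d|p-q|$.
\end{theorem}

Two members $\Gamma,\Gamma'$ of a network, possibly equal, are \emph{neighbours} if
$$
\dist(\Gamma,\Gamma')\le2\min\{\diam\Gamma,\diam\Gamma'\}.
$$
This relation defines a graph on the network, whose connected components we call \emph{classes}.

\begin{lemma}\label{l:hull}
Let $\Sigma$ be a network.
\begin{enumerate}
\item There is a network $\hat\Sigma$ with $|\hat\Sigma|\le3|\Sigma|$ such that the union of each class of $\Sigma$ lies in one member of $\hat\Sigma$.
\item There is a compact set $N\subset X$, called a \emph{hull} of $\Sigma$, which contains all members of $\Sigma$, satisfies $\Haus(N)\le C_d|\Sigma|$, and has the following property. If $\Gamma,\Gamma'\in\Sigma$ are neighbours, any $p\in\Gamma$ and $q\in\Gamma'$ are joined by an arc in $N$ of length at most $C_d|p-q|$.
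\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rooted spanning tree in each class. Join every member $\Gamma$ other than the root to its parent by a shortest segment, which has length at most $2\Haus(\Gamma)$. This proves (1). For (2), apply Theorem \ref{t:AS} to each member of $\hat\Sigma$. Take the closure, which does not change the length of a connected set, and project it onto the convex set $X$. Let $N$ be the union of the resulting sets.
\end{proof}

\subsection{The skeleton of a traffic plan}
Let $\gamma$ be a random arc whose law has finite energy, and let $\theta:=\theta_\gamma$. For $t>0$ we set
\begin{equation}\label{e:G}
A_t:=\{\theta>t\},\qquad G(t):=\int\min\{\theta,t\}\,d\Haus=t\Haus(A_t)+\Ex\Haus(\gamma\setminus A_t).
\end{equation}
The function $G$ is bounded, concave and non-decreasing. Direct computation gives
\begin{equation}\label{e:layer}
\alpha(1-\alpha)\int_t^\infty\min\{\theta,s\}\,s^{\alpha-2}ds=
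\begin{cases}\alpha t^{\alpha-1}\theta&\text{if }\theta\le t,\\ \theta^\alpha-(1-\alpha)t^\alpha&\text{if }\theta>t.\end{cases}
\end{equation}
Letting $t\to0$ and integrating, we get
\begin{equation}\label{e:layer2}
\MM(\gamma)=\alpha(1-\alpha)\int_0^\infty G(s)\,s^{\alpha-2}ds .
\end{equation}

In the mailing problem the multiplicity need not be monotone along trajectories, so a curve may enter and leave $A_t$ many times. We replace $A_t$ by a network of comparable length, in such a way that each curve needs only one of its members.

\begin{lemma}\label{l:skeleton}
For every $t>0$ there are a network $\Sigma$ and a random $\Gamma\in\Sigma\cup\{\emptyset\}$ such that
$$
t|\Sigma|+\Ex\Haus(\gamma\setminus\Gamma)\le7G(t).
$$
In particular $K_\pi(t)\le7G(t)$, where $\pi$ is the joint law of the endpoints of $\gamma$.
\end{lemma}

\begin{proof}
If $G(t)=0$, then $\gamma$ is a.s.\ constant and we take $\Sigma=\emptyset$. Assume $G(t)>0$ and write $A:=A_t$.

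\emph{Step 1: a greedy selection.} Set $U_0:=\emptyset$. Given $U_j$, call an arc $\sigma\subset X$ \emph{$j$-admissible} if
$$
\Haus(\sigma\setminus U_j)\ge2\Haus(\sigma\setminus A)+G(t).
$$
If there is no such arc, stop. Otherwise choose a $j$-admissible arc $\sigma_{j+1}$ whose diameter is at least half the supremum of the diameters of such arcs, and set $U_{j+1}:=U_j\cup\sigma_{j+1}$. At least half of the length of $\sigma_{j+1}\setminus U_j$ lies in $A$, so
$$
G(t)\le\Haus(U_{j+1}\setminus U_j)\le2\Haus\big(A\cap(U_{j+1}\setminus U_j)\big).
$$
Since $\Haus(A)<\infty$, the procedure stops at some index $m$, and $\Haus(U_m)\le2\Haus(A)$. Apply Lemma \ref{l:hull}(1) to the finitely many connected components of $U_m$, and call the result $\Sigma$. Then $|\Sigma|\le6\Haus(A)$.

\emph{Step 2: choice of $\Gamma$.} Let $j\le m$ be the first index for which $\gamma$ is not $j$-admissible. The arcs $\sigma_1,\dots,\sigma_j$ were chosen while $\gamma$ was admissible, so they have diameter at least $\frac12\diam\gamma$. Consider those which meet $\gamma$. The components of $U_m$ containing them are at mutual distance at most $\diam\gamma$, hence they are pairwise neighbours and lie in a single $\Gamma\in\Sigma$. If none of these arcs meets $\gamma$, set $\Gamma:=\emptyset$. In both cases $\gamma\cap U_j\subset\Gamma$, and therefore
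$$
\Haus(\gamma\setminus\Gamma)\le\Haus(\gamma\setminus U_j)<2\Haus(\gamma\setminus A)+G(t).
$$
Taking expectations and using \eqref{e:G} gives the first claim. The second follows from $\rho_\Sigma(\gamma(0),\gamma(\infty))\le\Haus(\gamma\setminus\Gamma)$.
\end{proof}

\subsection{Connecting two couplings}
Being an infimum of affine functions with non-negative coefficients, $K_\pi$ is non-decreasing and $K_\pi(t)/t$ is non-increasing. Also $K_\pi\le2$. For $t_k:=2^{-k}\tau$ it follows that
\begin{equation}\label{e:dyadic}
\sum_{k\ge0}t_k^{\alpha-1}K_\pi(t_k)\le2\sum_{k\ge0}\int_{t_{k+1}}^{t_k}K_\pi(s)\,s^{\alpha-2}ds=2\omega_\pi(\tau).
\end{equation}
Since $\rho_\Sigma(x,y)\ge|x-y|-|\Sigma|$, we have $K_\pi(t)=0$ only if $\pi$ is concentrated on the diagonal, and then the empty network attains the infimum. So the infimum defining $K_\pi(t)$ can always be attained up to a factor $2$.

\begin{proposition}\label{p:conn}
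Let $(x,y)$ and $(x',y')$ be random pairs with laws $\pi$ and $\pi'$, let $w:=|x-x'|+|y-y'|$, and let $\tau>0$. Assume that
$$
\Delta:=\omega_\pi(\tau)+\omega_{\pi'}(\tau)+\tau^{\alpha-1}\Ex w<\infty .
$$
Then there is a random set $Z$ with $\MM(Z)\le C_d\Delta$ which a.s.\ contains either a curve from $x$ to $y$, or a curve from $x$ to $x'$ together with a curve from $y'$ to $y$. These curves have finite length and are chosen measurably.
\end{proposition}

Thus for any random curve $\gamma'$ from $x'$ to $y'$, the set $\gamma'\cup Z$ contains a random curve from $x$ to $y$.

\begin{proof}
\emph{Step 1: passing through finer and finer networks.} For $k\ge0$ choose a network $\Sigma_k$ such that $\rho_k:=\rho_{\Sigma_k}(x,y)$ satisfies
$$
t_k|\Sigma_k|+\Ex\rho_k\le2K_\pi(t_k).
$$
By \eqref{e:dyadic} we have $\sum_k\Ex\rho_k\le4\tau^{1-\alpha}\omega_\pi(\tau)$, so $\sum_k\rho_k<\infty$ a.s. Let $N_k$ be a hull of $\Sigma_k\cup\Sigma_{k+1}$, and set $r:=|x-y|$. If $r=0$ we draw nothing in this step.

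If $r>0$, let $j\ge0$ be the least index such that $\rho_k\le r/4$ for all $k\ge j$. For $k\ge j$ there are $\Gamma_k\in\Sigma_k$ and $x_k,y_k\in\Gamma_k$ with $|x-x_k|+|y-y_k|=\rho_k$. Then $\diam\Gamma_k\ge3r/4$ and $\dist(\Gamma_k,\Gamma_{k+1})\le r/2$, so $\Gamma_k$ and $\Gamma_{k+1}$ are neighbours. In $N_k$ we draw arcs from $x_k$ to $x_{k+1}$ and from $y_k$ to $y_{k+1}$, of total length at most $C_d(\rho_k+\rho_{k+1})$. If $j\ge1$, then $\rho_{j-1}>r/4$ and so $|x_j-y_j|\le5\rho_{j-1}$. In this case we also draw in $N_{j-1}$ an arc from $x_j$ to $y_j$, of length at most $C_d\rho_{j-1}$.

Let $Z_k$ be the union of the arcs drawn in $N_k$. In all cases $\Haus(Z_k)\le C_d(\rho_k+\rho_{k+1})$. Lemma \ref{l:mass}(1) with $t=t_k$ gives $\MM(Z_k)\le C_dt_k^{\alpha-1}K_\pi(t_k)$. By \eqref{e:dyadic}, the random set $Y:=\{x,y\}\cup\bigcup_kZ_k$ satisfies
$$
\MM(Y)\le C_d\,\omega_\pi(\tau).
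$$
The lengths of the arcs are summable, $x_k\to x$ and $y_k\to y$. Hence $Y$ contains a curve from $x$ to $y$, unless $r>0$ and $j=0$. On this remaining event, $Y$ contains curves from $x$ to $x_0$ and from $y_0$ to $y$.

We perform the same construction for $(x',y')$ and denote its objects with a prime.

\emph{Step 2: the coarsest level.} Let $N$ be a hull of $\Sigma_0\cup\Sigma_0'$, and set $h:=w+\sum_k\rho'_k$. We work on the event $\{r>0,\ j=0\}$ and draw nothing outside it.

If $h>r/8$, we join $x_0$ to $y_0$ in $N$ by an arc of length at most $C_dh$. Together with $Y$, this connects $x$ to $y$.

If $h\le r/8$, then $r'\ge7r/8$ and $\rho_k'\le r'/4$ for all $k$, so $j'=0$. Moreover
$$
\diam\Gamma_0'\ge r'-\rho_0'\ge r-h\ge\tfrac78r,\qquad\dist(\Gamma_0,\Gamma_0')\le\rho_0+h\le\tfrac38r .
$$
Thus $\Gamma_0$ and $\Gamma_0'$ are neighbours. We join $x_0$ to $x_0'$ and $y_0$ to $y_0'$ in $N$, by arcs of total length at most $C_d(\rho_0+h)$. Together with $Y\cup Y'$, they connect $x$ to $x'$ and $y'$ to $y$.

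Let $Y''\subset N$ be the union of the arcs drawn in this step. By Lemma \ref{l:mass}(1) and \eqref{e:dyadic},
$$
\MM(Y'')\le C_d\,\tau^{\alpha-1}\big(\tau|\Sigma_0|+\tau|\Sigma_0'|+\Ex\rho_0+\Ex h\big)\le C_d\Delta .
$$
The set $Z:=Y\cup Y'\cup Y''$ has the required properties.
\end{proof}

\begin{corollary}\label{c:cost}
For every $\pi\in\PP(X\times X)$,
$$
\frac{\alpha(1-\alpha)}7\,\omega_\pi(\infty)\le\E(\pi)\le C_d\,\omega_\pi(\infty).
$$
In particular, for any $\tau>0$, we have $\E(\pi)<\infty$ if and only if $\omega_\pi(\tau)<\infty$.
\end{corollary}

\begin{proof}
For the first inequality, apply Lemma \ref{l:skeleton} and \eqref{e:layer2} to an optimal plan. For the second, apply Proposition \ref{p:conn} with $x'=y'=x$, so that $K_{\pi'}=0$. Then use Lemma \ref{l:mass}(3) and let $\tau\to\infty$. The last claim follows from $K_\pi\le2$.
\end{proof}

We end this section with an explicit upper bound for $K_\pi$. Balls $B(x,r)$ are closed.

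\begin{lemma}\label{l:balls}
Let $\nu$ be the average of the two marginals of $\pi$. Then
$$
K_\pi(t)\le3\int_X\int_0^2\min\Big\{1,\frac t{\nu(B(x,r))}\Big\}\,dr\,d\nu(x).
$$
Suppose that $s>1$ and that, for every $r\le2$, the support of $\nu$ is covered by $Mr^{-s}$ sets of diameter at most $r$. Then $K_\pi(t)\le\frac{3s}{s-1}(Mt)^{1/s}$. In particular, every $\pi$ satisfies $K_\pi(t)\le C_d\,t^{1/d}$.
\end{lemma}

\begin{proof}
Take $n:=\lceil1/t\rceil$ independent points $z_1,\dots,z_n$ with law $\nu$. Join each $z_{k+1}$ by a segment to the nearest of $z_1,\dots,z_k$, and use the resulting connected set as a network with one member. Writing $m:=\nu(B(x,r))$, we have $\Ex\dist(x,\{z_1,\dots,z_k\})=\int_0^2(1-m)^k\,dr$. Hence
$$
K_\pi(t)\le\int_X\int_0^2\Big(t\sum_{k=1}^{n-1}(1-m)^k+2(1-m)^n\Big)dr\,d\nu(x).
$$
Both $t\sum_{k=1}^{n-1}(1-m)^k$ and $(1-m)^n$ are at most $\min\{1,t/m\}$, which proves the first claim.

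A set of diameter at most $r$ contributes at most $1$ to $\int\nu(B(x,r))^{-1}d\nu(x)$. Under the covering assumption we therefore have
\begin{equation}\label{e:cover}
\int_X\nu(B(x,r))^{-1}\,d\nu(x)\le Mr^{-s},
\end{equation}
and $K_\pi(t)\le3\int_0^\infty\min\{1,tMr^{-s}\}\,dr=\frac{3s}{s-1}(Mt)^{1/s}$.
\end{proof}

\section{Quantitative stability for the mailing problem}\label{s:stab}

Let $\pi,\pi',W,\PPP'$ be as in Theorem \ref{t:main}. Fix a random arc $\gamma'$ from $x'$ to $y'$ with law $\PPP'$, and a pair $(x,y)$ with law $\pi$ such that $\Ex[|x-x'|+|y-y'|]=W$. Let $\theta:=\theta_{\gamma'}$, let $A_t$ and $G$ be given by \eqref{e:G} for $\gamma'$, and set
$$
F(t):=\int_{A_t}\theta^\alpha\,d\Haus,\qquad g(t):=t^{\alpha-1}G(t),\qquad e(t):=\omega_\pi(t)+t^{\alpha-1}W .
$$
The next proposition compares the cost of $\pi$ with the energy of the branches of $\PPP'$ of multiplicity larger than $t$. Unlike in Proposition \ref{p:conn}, the error does not involve $\omega_{\pi'}$. We first deduce Theorem \ref{t:main} from it.

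\begin{proposition}\label{p:key}
For every $t>0$,
\begin{equation}\label{e:key}
|F(t)-\E(\pi)|\le C\big(g(t)+e(t)\big).
\end{equation}
If $t\le1$, then also $\Dev(\PPP',\pi)\le C(g(t)+e(t))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: proof of \eqref{e:main1}.} Let $\Delta$ and $Z$ be as in Proposition \ref{p:conn}. Lemma \ref{l:mass}(3), applied to $\gamma'\cup Z$, gives $\E(\pi)\le\E(\pi')+C_d\Delta$. By symmetry, $|\E(\pi')-\E(\pi)|\le C_d\Delta$. Now apply Lemma \ref{l:dev} with $A=X$ and $V=Z$. Here $D\le C_d\Delta$, and $W\le\Delta$ because $\tau\le1$. Hence $\alpha\Dev(\PPP',\pi)\le C_d\Delta$.

\emph{Step 2: a differential inequality.} Define
$$
u(t):=\E(\pi)-\alpha(1-\alpha)\int_t^\infty G(s)\,s^{\alpha-2}ds .
$$
This function is $C^1$ and non-decreasing on $(0,\infty)$, and $tu'(t)=\alpha(1-\alpha)g(t)$. By \eqref{e:layer2},
\begin{equation}\label{e:u}
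\E(\pi')-\E(\pi)=\alpha(1-\alpha)\int_0^tG(s)\,s^{\alpha-2}ds-u(t),
\end{equation}
and $-\E(\pi')\le u\le\E(\pi)$. By \eqref{e:layer}, $u(t)$ differs from $\E(\pi)-F(t)$ by at most $g(t)$. So \eqref{e:key} gives $\eta=\eta(d,\alpha)>0$ such that
\begin{equation}\label{e:ode}
|u(t)|\le\eta^{-1}\,t\,u'(t)+Ce(t)\qquad\text{for every }t>0 .
\end{equation}
Since $u'\ge0$, we may assume that $\eta\le(1-\alpha)/2$.

\emph{Step 3: proof of \eqref{e:main2}.} The bound for $u$ in \eqref{e:ode} gives $(t^{-\eta}u)'\ge-C\eta\,t^{-\eta-1}e$. We integrate from an arbitrary $\tau>0$ to $\infty$, recalling that $u$ is bounded. By Fubini's theorem, $\eta\tau^\eta\int_\tau^\infty t^{-\eta-1}\omega_\pi(t)\,dt=\omega^*_\pi(\tau)$. Therefore
\begin{equation}\label{e:upper}
u(\tau)\le C\eta\,\tau^\eta\int_\tau^\infty t^{-\eta-1}e(t)\,dt\le C\big(\omega_\pi^*(\tau)+\tau^{\alpha-1}W\big).
\end{equation}
We insert this in \eqref{e:u} and use $G\ge K_{\pi'}/7$ from Lemma \ref{l:skeleton}. This proves \eqref{e:main2}.

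\emph{Step 4: proof of \eqref{e:main3}.} Assume $W\le\tau\le1$. The bound for $-u$ in \eqref{e:ode} gives $(t^\eta u)'\ge-C\eta\,t^{\eta-1}e$. We integrate from $\sigma:=\tau^{1/(1-\alpha)}\le\tau$ to $\tau$ and obtain
$$
-u(\tau)\le(\sigma/\tau)^\eta\,\E(\pi')+C\omega_\pi(\tau)+C\tau^{-\eta}W\int_\sigma^\infty t^{\eta+\alpha-2}dt .
$$
Since $W\sigma^{\alpha-1}\le1$ and $\eta\le(1-\alpha)/2$, the last term is at most $C(\sigma/\tau)^\eta$. Also $\sigma/\tau\le\tau^\alpha$. Hence
$$
-u(\tau)\le CR,\qquad\text{where }R:=\omega^*_\pi(\tau)+\big(1+\E(\pi')\big)\tau^{\alpha\eta}.
$$
Because $\omega_\pi^*(2\tau)\le2\omega^*_\pi(\tau)$ and $\tau^{\alpha-1}W\le\tau^{\alpha\eta}$, we have $e(\tau)\le R$ and, by \eqref{e:upper}, $u(2\tau)\le CR$. As $G$ is non-decreasing,
$$
\frac{\alpha(1-\alpha)}4\,g(\tau)\le u(2\tau)-u(\tau)\le CR .
$$
Now \eqref{e:main3} follows from Proposition \ref{p:key} with $t=\tau$.
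\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Fix $t$ and omit it from $A_t$, $F$, $G$, $g$ and $e$. We cut $\gamma'$ where it first and last meets its skeleton, and connect the cut points with $(x,y)$. We use this connection in one direction to build a competitor for $\PPP'$, and in the other to build a plan for $\pi$.

\emph{Step 1: the cut points.} Let $\Sigma$ and $\Gamma$ be given by Lemma \ref{l:skeleton} for $\gamma'$. Let $p$ and $q$ be the first and the last point of $\gamma'$ in $\Gamma$. If $\gamma'\cap\Gamma=\emptyset$, set $p=q=x'$. The subarcs from $x'$ to $p$ and from $q$ to $y'$ lie in $\gamma'\setminus\Gamma$, except possibly for $p$ and $q$. Hence
$$
\Ex\big[|x-p|+|y-q|\big]\le W+7G .
$$
Let $\lambda$ be the law of $(p,q)$. Since $\rho_\Sigma(p,q)=0$, we have $K_\lambda(s)\le s|\Sigma|$ for all $s>0$, and so
$$
\omega_\lambda(t)\le t^\alpha|\Sigma|/\alpha\le7g/\alpha .
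$$
We apply Proposition \ref{p:conn} with $\tau=t$ to the pairs $(p,q)$ and $(x,y)$, in both orders. We get random sets $Z_1,Z_2$, containing $p,q,x,y$, with
$$
\MM(Z_1)+\MM(Z_2)\le C(g+e).
$$
The union of $Z_1$ with any curve from $x$ to $y$ connects $p$ to $q$. The union of $Z_2$ with any curve from $p$ to $q$ connects $x$ to $y$.

\emph{Step 2: a competitor for $\PPP'$.} Let $\gamma^*$ be a random arc from $x$ to $y$ whose law is in $\OTP(\pi)$. The set $(\gamma'\setminus\Gamma)\cup Z_1\cup\gamma^*$ contains a random curve from $x'$ to $y'$, so
$$
\E(\pi')\le\MM(\gamma'\setminus\Gamma)+C(g+e)+\E(\pi).
$$
By optimality of $\PPP'$ we have $\MM(\gamma'\setminus A)=\E(\pi')-F$. Lemma \ref{l:mass}(1) with $N=A$ gives
$$
\MM\big((\gamma'\setminus\Gamma)\cap A\big)\le t^{\alpha-1}\big(t\Haus(A)+7G\big)\le8g .
$$
Therefore $\MM(\gamma'\setminus\Gamma)\le\E(\pi')-F+8g$. Cancelling $\E(\pi')$, we find
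\begin{equation}\label{e:half}
F\le\E(\pi)+C(g+e).
\end{equation}

\emph{Step 3: a plan for $\pi$.} Let $N$ be a hull of $\Sigma$, so that $t\Haus(N)\le C_dG$. Between $p$ and $q$, the arc $\gamma'$ makes at most countably many excursions outside $\Gamma$, each with both endpoints in $\Gamma$. Replace each of them by an arc in $N$ with the same endpoints and at most $C_d$ times its length. Let $Y\subset N$ be the union of the new arcs. We obtain a curve of finite length from $p$ to $q$, contained in $(\gamma'\cap N)\cup Y\cup\{p\}$.

The random set $Y':=Y\cup((\gamma'\cap N)\setminus A)$ lies in $N$, and
$$
\Ex\Haus(Y')\le C_d\,\Ex\Haus(\gamma'\setminus\Gamma)+\Ex\Haus(\gamma'\setminus A)\le C_dG .
$$
By Lemma \ref{l:mass}(1), $\MM(Y')\le C_dg$. So $V:=Y'\cup Z_2$ satisfies $\MM(V)\le C(g+e)$, and $(\gamma'\cap A)\cup V$ contains a random curve from $x$ to $y$.

\emph{Step 4: conclusion.} We apply Lemma \ref{l:dev}, noting that $\MM(\gamma'\cap A)=F$. The inequality $D\ge0$ gives $\E(\pi)\le F+C(g+e)$, which together with \eqref{e:half} proves \eqref{e:key}. By \eqref{e:half} we also have $D\le C(g+e)$. If $t\le1$, then $\Ex\Haus(\gamma'\setminus A)\le G\le g$ and $W\le e$, and the bound on $\Dev(\PPP',\pi)$ follows.
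\end{proof}

\begin{proof}[Proof of Corollary \ref{c:holder}]
By Lemma \ref{l:balls}, every coupling satisfies $\omega_\pi(\tau)\le C_d\tau^{\beta/d}/\beta$, and so has finite cost. The upper bounds follow from \eqref{e:main1} with $\tau=\delta^d$, because $\alpha>\frac12$.

For the lower bound, let $\mu$ be the normalized Lebesgue measure on $X$, and let $Q$ be the rotation by the angle $\delta$ in the first two coordinates. Set $\pi:=(\mathrm{id},Q)_\sharp\mu$ and $\pi':=(\mathrm{id},\mathrm{id})_\sharp\mu$. These couplings have the same marginals, $W(\pi,\pi')\le\delta$, and $\E(\pi')=0$. There is $c=c(d)\in(0,1]$ such that $|x-Qx|\ge2c\delta$ on a set $H$ with $\mu(H)\ge\frac12$.

Fix $t>0$ and a network $\Sigma$, and put $r:=c\min\{t^{1/d},\delta\}$. If $x\in H$ and $\rho_\Sigma(x,Qx)<r$, then $x$ is within distance $r$ of some $\Gamma\in\Sigma$ with $\diam\Gamma\ge r$. Such a $\Gamma$ has length at least $r/2$ in every open ball of radius $r/2$ centred on it. Hence it is covered by at most $2\Haus(\Gamma)/r$ balls of radius $r$, and
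$$
\mu\big(\{x\in H:\rho_\Sigma(x,Qx)<r\}\big)\le C_d\,r^{d-1}|\Sigma| .
$$
So either $\int\rho_\Sigma\,d\pi\ge r/4$, or $t|\Sigma|\ge c_d\,t\,r^{1-d}\ge c_d\,r$. Thus $K_\pi(t)\ge c_d\min\{t^{1/d},\delta\}$, and Corollary \ref{c:cost} gives
\begin{equation}\label{e:rot}
\E(\pi)\ge c_d\,\alpha(1-\alpha)\int_0^\infty\min\{t^{1/d},\delta\}\,t^{\alpha-2}dt=c_d\,\alpha\,\frac{\delta^\beta}\beta .
\end{equation}
Since $\alpha>\frac12$, this is the required bound.
\end{proof}

For $\alpha\le1-\frac1d$ the integral in \eqref{e:rot} diverges for every $\delta$. Letting $\delta\to0$ gives a sequence for which the condition $\Lambda=0$ fails.

\begin{proof}[Proof of Corollary \ref{c:iff}]
We have $W(\pi_n,\pi)\to0$. Apply \eqref{e:main2} to those $\pi_n$ which have finite cost, and let first $n\to\infty$ and then $\tau\to0$. This shows that $\liminf_n\E(\pi_n)\ge\E(\pi)$. If infinitely many $\pi_n$ have infinite cost, all the terms in \eqref{e:gap} are infinite by Corollary \ref{c:cost}. Otherwise \eqref{e:gap} follows by taking the same limits in \eqref{e:main1} and \eqref{e:main2}.

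In particular, $\Lambda=0$ if and only if $\E(\pi_n)\to\E(\pi)$. This convergence is implied by \eqref{e:stab}. Conversely, if it holds, then (c) gives $\E(\pi)\le\E(\PPP)\le\lim_n\E(\PPP_n)=\E(\pi)$, which is \eqref{e:stab}.
\end{proof}

\begin{remark}[H\"older estimates below the critical exponent]
Let $\alpha\in(0,1)$ and $W\le1$. Suppose that the marginals of $\pi$ and $\pi'$ satisfy the covering assumption of Lemma \ref{l:balls} with $1<s<\frac1{1-\alpha}$. Taking $\tau=W^s$, the left-hand side of \eqref{e:main1} is at most a constant times $W^{1-s(1-\alpha)}$.

Suppose instead that $\mathcal E^{\alpha_0}(\pi),\mathcal E^{\alpha_0}(\pi')\le M$ for some $\alpha_0\in(0,\alpha)$. Lemma \ref{l:skeleton} and the inequality $\min\{\theta,t\}\le\theta^{\alpha_0}t^{1-\alpha_0}$ give $K_\pi(t),K_{\pi'}(t)\le7Mt^{1-\alpha_0}$. The same quantity is then at most a constant times $W^{(\alpha-\alpha_0)/(1-\alpha_0)}$.

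If either assumption is made on $\pi$ only, \eqref{e:main3} still gives a positive power of $W$, with a constant depending on $\E(\pi')$.
\end{remark}

\begin{remark}[Distance from the set of minimizers]\label{r:jump}
For $h\in(0,\frac12]$, let $\pi_h$ send mass $\frac12$ from $(0,\pm h)$ to $(\frac14,\pm h)$ in a coordinate plane. Let $\mathbf S_h$ be the plan made of the two horizontal segments, whose energy is $2^{-1-\alpha}$. By the single path property \cite[Proposition 7.4]{BCM}, an optimal plan for $\pi_h$ consists of two arcs. If they are disjoint, the plan is $\mathbf S_h$. If they meet, their union projects onto the segment $[-h,h]$ of the vertical axis, so the energy is at least $2^{1-\alpha}h$.

Hence $\mathbf S_{1/2}$ is optimal. For small $h$, the plan $\mathbf S_h$ is not optimal, since merging the two routes costs at most $\frac14+4h$. The cost $\E(\pi_h)$ is continuous in $h$ by \eqref{e:main1}, so there is a least $h_0>0$ for which $\mathbf S_{h_0}$ is optimal. For $h<h_0$ the arcs of every $\PPP\in\OTP(\pi_h)$ meet, and therefore $\mathbf d(\PPP,\mathbf S_{h_0})\ge h$. However, $W(\pi_h,\pi_{h_0})\to0$ as $h\uparrow h_0$.
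\end{remark}

\section{A criterion in terms of the marginals}

We now make Corollary \ref{c:iff} explicit. For $\mu\in\PP(X)$ and $\varepsilon>0$ set
$$
I(\mu,\varepsilon):=\int_X\int_0^\varepsilon\mu(B(x,r))^{\alpha-1}\,dr\,d\mu(x).
$$

\begin{theorem}\label{t:marg}
Let $\alpha\in(0,1)$ and let $\pi_n\weak\pi$ with $\E(\pi)<\infty$. Denote by $\mu_n^\pm$ the marginals of $\pi_n$. If
\begin{equation}\label{e:dini}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\big(I(\mu_n^-,\varepsilon)+I(\mu_n^+,\varepsilon)\big)=0,
\end{equation}
then $\E(\pi_n)\to\E(\pi)$. The converse holds if there is $\ell>0$ such that $|x-y|\ge\ell$ for $\pi_n$-a.e.\ $(x,y)$ and every $n$.
\end{theorem}

Under the last assumption, therefore, the validity of \eqref{e:stab} depends only on the marginals, and not on how they are coupled. Some such assumption is needed for the converse, because mass on the diagonal costs nothing whatever its distribution.

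\begin{proof}
\emph{Step 1: sufficiency.} Let $\nu_n:=\frac12(\mu_n^-+\mu_n^+)$. Since $\nu_n\ge\frac12\mu_n^\pm$, we have $I(\nu_n,\varepsilon)\le I(\mu_n^-,\varepsilon)+I(\mu_n^+,\varepsilon)$. For $m>0$,
$$
\int_0^\tau\min\{1,t/m\}\,t^{\alpha-2}dt\le C\min\{m^{\alpha-1},\tau^\alpha/m\}.
$$
We insert this in Lemma \ref{l:balls}. We use the first bound for $r\le\varepsilon$, and the second, together with \eqref{e:cover} for $s=d$, for $r>\varepsilon$. We get
$$
\omega_{\pi_n}(\tau)\le CI(\nu_n,\varepsilon)+C\tau^\alpha\varepsilon^{-d}.
$$
Thus \eqref{e:dini} implies $\Lambda=0$, and Corollary \ref{c:iff} applies.

\emph{Step 2: a lower bound for the energy of thin branches.} Let $\gamma$ be a random arc of finite energy whose endpoints are a.s.\ at distance at least $\ell$. Let $x$ be its starting point, $\mu$ the law of $x$, and $\theta:=\theta_\gamma$. Fix $\tau>0$ and consider the non-increasing function $\phi(m):=m^{\alpha-1}\mathbf 1_{\{m\le\tau\}}$.

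For $z\in X$ put $\Phi_z(r):=\Prob(z\in\gamma,\ |x-z|\le r)$. Then
$$
\Phi_z(|x-z|)\le\mu\big(B(x,2|x-z|)\big),\qquad
\Prob\big(z\in\gamma,\ \Phi_z(|x-z|)\le m\big)\le\min\{m,\theta(z)\}
$$
for every $m\ge0$. Consequently
$$
\Ex\Big[\mathbf 1_{\{z\in\gamma\}}\,\phi\big(\mu(B(x,2|x-z|))\big)\Big]\le\int_0^{\theta(z)}\phi(m)\,dm=\frac{\min\{\theta(z),\tau\}^\alpha}\alpha .
$$
We integrate in $z$ with respect to $\Haus$ on $\{\theta>0\}$. The $1$-Lipschitz function $z\mapsto|x-z|$ takes every value in $[0,\ell]$ on $\gamma$, so
$$
\int_X\int_0^\ell\phi\big(\mu(B(x,2r))\big)\,dr\,d\mu(x)\le\frac1\alpha\int\min\{\theta,\tau\}^\alpha d\Haus\le\int_0^\tau G(s)\,s^{\alpha-2}ds .
$$
Since $m^{\alpha-1}\le\phi(m)+\tau^{\alpha-1}$, for $\varepsilon\le2\ell$ we conclude that
\begin{equation}\label{e:I}
I(\mu,\varepsilon)\le\varepsilon\tau^{\alpha-1}+2\int_0^\tau G(s)\,s^{\alpha-2}ds .
\end{equation}
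Reversing the curves, the same bound holds for the law of the final point.

\emph{Step 3: necessity.} Assume that $\E(\pi_n)\to\E(\pi)$. For large $n$, apply \eqref{e:I} to an optimal plan for $\pi_n$, and estimate the integral by \eqref{e:u} and \eqref{e:upper}. This gives
$$
I(\mu_n^\pm,\varepsilon)\le\varepsilon\tau^{\alpha-1}+C\big(|\E(\pi_n)-\E(\pi)|+\omega^*_\pi(\tau)+\tau^{\alpha-1}W(\pi_n,\pi)\big).
$$
Letting $n\to\infty$, then $\varepsilon\to0$, and finally $\tau\to0$, we obtain \eqref{e:dini}.
\end{proof}

\end{document}
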